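\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\bD}{\bar D}
\newenvironment{pf}{\noindent{\sc Proof.} }{\hfill$\Box$\medskip}
\newcommand{\example}{\medskip\noindent{\bf Example.} }

\title{Approximate and Exact Lie Symmetries of\\ Finite--difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Point symmetries of finite--difference approximations of ordinary
differential equations are studied to all orders in the step size, on
stencils of any width, with or without equations for the grid.

For a scalar equation of order $n$ and a scheme of order of accuracy $p$,
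a criterion of invariance to order $r$ is obtained for every $r\ge p$
($r\ge 2p$ if $n=1$). It is shown that the approximate symmetries of order
$r$ are precisely the exact symmetries of another scheme with the same
$r$-th differential approximation. Examples show that these restrictions on
$r$ cannot be dropped.

All symmetry algebras that a scheme of finite order can keep are then
determined locally. Either the algebra acts freely on the equation, or the
equation reduces to $y^{(n)}=0$ and the algebra lies in an explicit algebra
of dimension $n+2$. In particular, a scheme with more than $n+2$ symmetries
has zero truncation error to all orders. For systems of $m$ equations of
order $n\ge2$ the corresponding sharp bound is $m^2+(n-1)m+2$.
\end{abstract}

\section{Introduction}

Point symmetries of a differential equation map its solutions to one
another, and they are the usual means of lowering its order and of finding
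its first integrals \cite{OLVER}. As a rule, a discretization keeps only
some of them. Two ways of controlling this loss have been developed.

Dorodnitsyn \cite{DOR} requires exact invariance of the difference equation
together with the equations of the grid. Dorodnitsyn, Kozlov and Winternitz
\cite{DKW} classified the invariant three--point schemes. Rodr\'{\i}guez
and Winternitz \cite{RW} found invariant schemes for first--order equations
which reproduce the solutions exactly, and equations of order up to five
with large groups were discretized in \cite{CRW}. Olver \cite{MULTI} gave a
general construction by moving frames, which applies when the prolonged
action is free. A survey is given in \cite{BV}.

Yanenko and Shokin \cite{SHOKIN} ask only for invariance of the
{\em differential approximation}, that is, of the truncated Taylor
expansion of the scheme; see also \cite{HDSL}. Latypov \cite{LAT}
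formalized this approach by means of the approximate groups of Baikov,
Gazizov and Ibragimov \cite{BGI}. His main theorem is a necessary and
sufficient condition for a symmetry of an ordinary differential equation to
be {\em stable}, meaning that it survives to first order in the step sizes.
He also corrected a particular scheme so that a given symmetry became
stable. Levi and Winternitz \cite{LW} compared the two approaches. They
verified in examples that an invariant scheme has an invariant first
differential approximation.

Two questions remain. First, as pointed out in \cite{LAT}, the symmetries
of a differential approximation need not be symmetries of the scheme. Are
they exact symmetries of {\em some} scheme with this differential
approximation? Second, which algebras of symmetries can be kept at all?
The exact scheme, satisfied by samples of true solutions, keeps every
symmetry, but finding it amounts to solving the equation. The second
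question therefore concerns schemes of finite order of accuracy.

In this work both questions are answered, locally, for scalar equations of
any order. Theorem~\ref{t:criterion} extends the stability criterion of
\cite{LAT} to all orders. Theorem~\ref{t:realization} answers the first
question affirmatively from a certain order on. Theorem~\ref{t:class}
answers the second. It shows that freeness, which is the hypothesis of the
moving frame method, is also necessary, apart from one family of
exceptions. Theorem~\ref{t:systems} gives a sharp bound on the number of
symmetries which holds for systems as well. The resulting alternative, that
a scheme either loses symmetries or is formally exact, resembles the
theorem of Ge and Marsden \cite{GM} on symplectic methods that conserve
energy.

The proofs rest on the observation that the leading truncation error is a
tensor, and that this tensor singles out an affine parameter on the
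solutions and on nearby curves. When the steps are measured in this
parameter, the symmetries act on them linearly, and the scheme can be
truncated without loss of invariance. Bounding a symmetry algebra by the
annihilator of a tensor is an idea taken from the study of symmetry gaps
\cite{KT,KESSY}. The use of the coefficient $\partial f/\partial y^{(n-1)}$
below follows the classical theory of linear equations \cite{WIL}.

\section{Approximate symmetries}

All functions are smooth and all statements are local. Vector fields and
schemes are regarded as germs at a base point.

\subsection{Prolongation to stencils}

Consider the equation
\begin{equation}\label{ode}
 F\equiv y^{(n)}-f(x,y,\dots,y^{(n-1)})=0,\qquad y\in\R^m .
\end{equation}
Let $J^k$ be the space of $k$-jets. The points $q$ of $U=J^{n-1}$ are the
initial data for (\ref{ode}). Let $D$ be the total derivative, and let
$\bD$ be the vector field on $U$ obtained from $D$ by putting $y^{(n)}=f$.
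A field $X=\xi(x,y)\partial_x+\varphi(x,y)\cdot\partial_y$ and its
prolongations are denoted by the same letter. Put
\[
 a=D\xi,\qquad b=\varphi_y-y'\xi_y ,
\]
so that $b$ is an $m\times m$ matrix. If $n=1$, these are regarded as
functions on $U$ by putting $y'=f$. The prolongation formulae \cite{OLVER}
give $[X,D]=-aD$. If $X$ is a symmetry of (\ref{ode}), then
\begin{equation}\label{basic}
 [X,\bD]=-a\bD,\qquad XF=(b-na)F .
\end{equation}
The second identity holds for $n\ge2$, and for $n=1$ when $\xi_y=0$.

A {\em stencil} consists of nodes $(x_i,u_i)$, $i=0,\dots,k$, where
$k\ge n$. As coordinates we use $x=x_0$ and
\[
 h=x_k-x_0,\qquad \theta_i=\frac{x_i-x_0}{h},\qquad
 z_j=j!\,[x_0,\dots,x_j]u\quad(0\le j\le k).
\]
Square brackets denote divided differences, and
$0=\theta_0<\theta_1<\dots<\theta_k=1$. The value $h=0$ is allowed, and
then $(x,z)$ is a $k$-jet. The resulting space $S$ is a blow-up of the
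multi-space of \cite{MULTI}. The base point $s^*\in S$ has $h=0$ and
$\theta=\theta^*$, and its $(x,z)$ is the jet of the solution with initial
data $q^*$.

Consider a point transformation $(x,y)\mapsto(\tilde x,\tilde y)$ with
$\alpha=D\tilde x\ne0$. It acts smoothly on $S$, including $h=0$. Indeed,
the nodes lie on the graph of their interpolating polynomial, which is
smooth in $(x,h,\theta,z)$. The image of this graph is again a graph, and
divided differences of a smooth function are smooth in the nodes. At $h=0$
the action is the usual prolongation, and
\begin{equation}\label{steps}
 \tilde h=h\,[x_0,x_k]\tilde x=\alpha h+O(h^2),\qquad
 \tilde\theta_i=\theta_i\frac{[x_0,x_i]\tilde x}{[x_0,x_k]\tilde x}
 =\theta_i+O(h).
\end{equation}
In particular, $X$ acts on $S$ with $Xh=ah+O(h^2)$ and $X\theta=O(h)$.

\subsection{Approximate invariance}

Divide $\theta_1,\dots,\theta_{k-1}$ into two groups $\theta'$ and
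$\theta''$, either of which may be empty.

\begin{definition}
A scheme for (\ref{ode}) is a submanifold $\Sigma\subset S$ through $s^*$
given by equations $L=0$, $M=0$, where
\[
 L=z_n-f(x,z_0,\dots,z_{n-1})+O(h),\qquad M=\theta''-\mu(\theta')+O(h).
\]
\end{definition}

The equations $M=0$ describe the grid, as in \cite{DOR}. They are absent if
the grid is arbitrary, as in \cite{LAT}. By (\ref{steps}), point
transformations take schemes to schemes. Let $I_r$ be the ideal generated
by $h^{r+1}$ and the components of $L$ and $M$. Two schemes {\em agree to
order $r$} if they have the same $I_r$.

\begin{definition}
A field $X$ is stable to order $r$ if $XI_r\subset I_r$, that is, if $XL$
and $XM$ are $O(h^{r+1})$ on $\Sigma$. It is an exact symmetry if it is
tangent to $\Sigma$. These fields form Lie algebras $\g_r$ and
$\g_{\rm ex}$.
\end{definition}

Thus $\g_0\supset\g_1\supset\dots\supset\g_{\rm ex}$, and $\g_0$ is the
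symmetry algebra of (\ref{ode}).

The $r$-th differential approximation is obtained by substituting
$u_i=\sum_{j\le k+r}y^{(j)}(h\theta_i)^j/j!$ into $L$ and $M$ and
discarding terms $O(h^{r+1})$. As in \cite{LAT}, $X$ is prolonged to the
steps by the Taylor expansion of $\xi(x_i,u_i)-\xi(x_0,u_0)$. The next Lemma
shows that $\g_1$ consists of the symmetries called stable there.

\begin{lemma}\label{l:same}
(i) $X\in\g_r$ if and only if $X$ leaves the $r$-th differential
approximation invariant up to $O(h^{r+1})$.

(ii) Put $h=\varepsilon\eta$, and let $X_j$ be point fields. The operator
$\sum_{j\le r}\varepsilon^jX_j$ leaves the scheme invariant up to
$O(\varepsilon^{r+1})$ if and only if $X_j\in\g_{r-j}$ for each $j$.
\end{lemma}
\begin{pf}
(i) The substitution is a map $T$ into $S$, and interpolation provides a
right inverse. Hence $\Phi\in I_r$ if and only if $\Phi\circ T$ lies in the
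ideal generated by $I_r\circ T$. Replacing a curve by its Taylor polynomial
of degree $k+r$ changes the coordinates of a stencil on it, and of the image
of this stencil, by $O(h^{r+1})$. Therefore
$(X\Phi)\circ T=X(\Phi\circ T)+O(h^{r+1})$, which proves (i).

(ii) On $\Sigma$ expand $X_j(L,M)\sim\sum_l c_{jl}h^l$. The condition is
$\sum_{j,l} c_{jl}\varepsilon^{j+l}\eta^l=O(\varepsilon^{r+1})$ for all
$\eta$. It means that $c_{jl}=0$ for $j+l\le r$.
\end{pf}

So a symmetry which is not in $\g_r$ cannot be rescued by correcting its
generator, and such corrections need not be considered further.

\section{Approximate symmetries of finite--difference equations}

\subsection{The truncation error as a relative invariant}

Let $E\subset S$ consist of the stencils lying on solutions of (\ref{ode}).
It has coordinates $(q,h,\theta)$, and it is invariant under $\g_0$.

\begin{definition}
The scheme has order $p\ge1$ at $s^*$ if, on $E\cap\{M=0\}$,
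\[
 L=h^p\tau(q,\theta')+O(h^{p+1}),\qquad \tau(s^*)\ne0 .
\]
It is formally exact if $L=O(h^l)$ there for every $l$.
\end{definition}

A scheme which is not formally exact has a finite order at a suitable base
point. For analytic $f$, $L$ and $M$, formal exactness means that samples
of true solutions satisfy $L=0$ exactly on admissible grids.

\begin{lemma}\label{l:tensor}
The order $p$ and the coefficient $\tau$ depend only on $I_p$. A point
transformation preserves $p$ and replaces $\tau$ by
$\alpha^{-(n+p)}\beta\tau$, where
$\beta=\tilde y_y-\tilde y'\tilde x_y$. Every $X\in\g_p$ satisfies
\begin{equation}\label{tau}
 X\tau=\bigl(b-(n+p)a\bigr)\tau .
\end{equation}
\end{lemma}
\begin{pf}
Since $L$ vanishes on $E$ at $h=0$, the definition says that
$L\equiv h^p\tau$ on $E$ modulo the ideal $K=(h^{p+1},hM)$. Let $L_1$,
$M_1$ and $h^{p+1}$ also generate $I_p$, with $L_1=\lambda F$ and $M_1=M$ at
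$h=0$. The functions $h,L,M$ are part of a coordinate system. Hence
$L_1-\lambda L$ and $M_1-M$ lie in $(hL,hM,h^{p+1})$, and on $E$ they lie in
$K$. It follows that $K=(h^{p+1},hM_1)$ on $E$, and that
$L_1\equiv h^p\lambda\tau$ modulo $K$. The case $\lambda=1$ is the first
statement.

Under a point transformation $\tilde F=\lambda F$, where
$\lambda=\alpha^{-n}\beta$ on $F=0$. Together with (\ref{steps}), this gives
the second statement. The flow of $X\in\g_p$ preserves (\ref{ode}) and
$I_p$, and so it preserves $\tau$ in the sense of this transformation law.
Differentiation along the flow gives (\ref{tau}).
\end{pf}

For $p=1$ and an arbitrary grid, (\ref{tau}) is the stability condition of
\cite{LAT} evaluated on solutions. From now on the scheme has order $p$ at
$s^*$, and $\theta'$ is fixed in $\tau$ at its base value. Thus $\tau$ is a
nonvanishing function on $U$. For $n\ge2$, let $\ft$ be the space of all
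symmetries of (\ref{ode}) satisfying (\ref{tau}), so that
$\g_p\subset\ft$.

\begin{lemma}\label{l:identities}
Let $n\ge2$, and put
\[
 P=\frac1n\frac{\partial f}{\partial y^{(n-1)}},\qquad
 \tau_1=\bD\tau-P\tau,\qquad \kappa=p+\frac{n+1}2 .
\]
Every $X\in\ft$ satisfies
\begin{align}
 XP&=[b,P]-aP+\bD b-\tfrac{n-1}2\bD a, \label{P}\\
 X\tau_1&=\bigl(b-(n+p+1)a\bigr)\tau_1-\kappa(\bD a)\tau. \label{tau1}
\end{align}
If $n=2$ and $\tau'=\partial\tau/\partial y'$, then for every $w\in\R^m$
\begin{equation}\label{vertical}
 \Bigl(X\tau'+\tau'(b-a)-\bigl(b-(p+2)a\bigr)\tau'\Bigr)w
 =-(\xi_y\tau)w-(p+2)(\xi_yw)\tau .
\end{equation}
\end{lemma}

The calculations are given in Appendix~\ref{a:1}.

\begin{theorem}\label{t:systems}
Let $n\ge2$ and $m\ge1$. A field $X\in\ft$ is determined by $X(q^*)$,
$a(q^*)$ and $b(q^*)$. For every scheme of order $p$,
\[
 \dim\g_{\rm ex}\le\dim\g_p\le\dim\ft\le m^2+(n-1)m+2 .
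\]
The bound is attained by $\g_{\rm ex}$ for all $m$, $n$ and $p$.
\end{theorem}
\begin{pf}
Let $Z$ be the list consisting of $a$, $b$ and the components of $X$ on $U$.
Call a vector field $Y$ on $U$ {\em good} if $YZ=A_YZ$ for a smooth matrix
$A_Y$ independent of $X\in\ft$. The bracket of two good fields is good.

The field $\bD$ is good. Indeed, the first identity in (\ref{basic})
expresses $\bD$ of the components of $X$ linearly through $Z$. Since
$\tau\ne0$, (\ref{tau1}) does the same for $\bD a$, and then (\ref{P}) does
it for $\bD b$.

The fields $w\cdot\partial/\partial y^{(n-1)}$, $w\in\R^m$, are good. The
only component of $X$ that depends on $y^{(n-1)}$ is the last one, and its
Jacobian in $y^{(n-1)}$ is $b-(n-1)a$. For $n\ge3$ the functions $a$ and $b$
do not depend on $y^{(n-1)}$. For $n=2$ their derivatives are $\xi_yw$ and
$-w\xi_y$, and (\ref{vertical}) expresses $\xi_y$ linearly through $Z$. To
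see this, take $w=\tau$ to find $\xi_y\tau$, and then take arbitrary $w$.

The iterated brackets of these fields span the tangent spaces of $U$.
Hence $Z$ satisfies a homogeneous linear differential equation along every
curve, and $Z(q^*)=0$ implies $X=0$. The list $Z(q^*)$ has
$(nm+1)+1+m^2$ entries. They are subject to the $m$ linear relations
(\ref{tau}), which are independent because $\tau\ne0$. This gives the bound.

For sharpness take $y^{(n)}=0$ and the scheme $z_n=h^pe$, where $e\neq0$ is
a constant vector. It admits $\partial_x$, the $nm$ fields
$x^j\partial_{y^i}$ with $j<n$, and the fields
$cx\partial_x+(By)\cdot\partial_y$ with $Be=(n+p)ce$. The last family has
dimension $m^2+1-m$.
\end{pf}

For comparison, the system $y^{(n)}=0$ itself has $m^2+4m+3$ point
symmetries if $n=2$, and $m^2+nm+3$ if $n\ge3$ (see \cite{BLP}).

\subsection{Stability to all orders}

In the rest of the paper $m=1$. Put
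\[
 r_0=p\quad\hbox{if } n\ge2,\qquad r_0=2p\quad\hbox{if } n=1 .
\]
First--order equations need an extra step, which is carried out in
Appendix~\ref{a:2}.

\begin{lemma}\label{l:first}
If $n=1$, there are coordinates in which $f=0$ and every $X\in\g_{2p}$ has
the form $\xi(x)\partial_x+\varphi(y)\partial_y$.
\end{lemma}

For $n=1$ we use these coordinates, and $\ft$ denotes the space of all
fields of this form satisfying (\ref{tau}). For every $n$, therefore,
$\g_{r_0}\subset\ft$, and (\ref{basic}) holds on $\ft$.

\begin{lemma}\label{l:rho}
There is a function $\rho$ on $J^n$ such that
\begin{equation}\label{rho}
 X\rho=-a\rho-Da\qquad\hbox{for all } X\in\ft .
\end{equation}
If $X\in\ft$, $X(q^*)=0$ and $a(q^*)=0$, then $X=0$. Consequently
$\dim\ft\le n+2$.
\end{lemma}
\begin{pf}
Let $n\ge2$ and $\rho_0=\tau_1/(\kappa\tau)$. By (\ref{tau}) and
(\ref{tau1}), $X\rho_0=-a\rho_0-\bD a$. For $n\ge3$ we have $Da=\bD a$, and
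we take $\rho=\rho_0$. For $n=2$ we have $Da=\bD a+\xi_yF$. By
(\ref{vertical}), the function $B=\tau'/\tau$ satisfies
$XB=-(b-a)B-(p+3)\xi_y$. Hence $X(FB)=-aFB-(p+3)\xi_yF$, and we take
$\rho=\rho_0+FB/(p+3)$. If $X(q^*)=0$, then (\ref{tau}) gives
$b(q^*)=(n+p)a(q^*)$, so the second statement follows from
Theorem~\ref{t:systems}.

Let $n=1$. Then (\ref{tau}) reads $X\ln|\tau|=\varphi'-(p+1)\xi'$.
Differentiation in $x$ shows that $\rho=\tau_x/((p+1)\tau)$ satisfies
(\ref{rho}). Suppose $\xi(x^*)=\xi'(x^*)=\varphi(y^*)=0$. On the line
$y=y^*$, equation (\ref{rho}) becomes $\xi''+\rho\xi'+\rho_x\xi=0$, so
$\xi=0$. Then $\tau\varphi'=\tau_y\varphi$, so $\varphi=0$.
\end{pf}

We now use $\rho$ to construct coordinates on $S$. Put $d=k-n$ and
\[
 G_0=F/\tau,\qquad G_{j+1}=DG_j+(p-j)\rho G_j .
\]
Then $G_j$ is $y^{(n+j)}/\tau$ plus a function on $J^{n+j-1}$. Hence
$(q,G_0,\dots,G_d)$ are coordinates on $J^k$, and $G_{d+1}=0$ is a
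differential equation of order $k+1$. Let $D'$ be the total derivative on
$J^k$ by virtue of this equation. On $J^k\times\R$, with a new variable $v$,
consider the field
\[
 W=vD'-\rho v^2\partial_v .
\]
Let $\pi$ be the projection to the $(x,y)$-plane. To a jet $\zeta\in J^k$, a
small $v\ne0$, and numbers $0=\vartheta_0<\dots<\vartheta_k=1$, assign the
stencil with nodes
\begin{equation}\label{nodes}
 (x_i,u_i)=\pi\bigl(\exp(\vartheta_iW)(\zeta,v)\bigr).
\end{equation}

\begin{lemma}\label{l:canonical}
The variables $(q,G_0,\dots,G_d,v,\vartheta)$ extend to coordinates on $S$
near $s^*$. One has $h=v+O(v^2)$, $\theta=\vartheta+O(v)$ and
$(x,z)=\zeta+O(v)$. In these coordinates every $X\in\ft$ has the form
\begin{equation}\label{linear}
 X=X|_U+a(q)\Bigl(v\partial_v+\sum_{j=0}^d(p-j)G_j\partial_{G_j}\Bigr).
\end{equation}
\end{lemma}
\begin{pf}
The field $W$ vanishes at $v=0$. Hence the $x$-coordinate of
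$\exp(tW)(\zeta,v)$ is $x+v\chi(t,\zeta,v)$, where $\chi$ is smooth and
$\chi(t,\zeta,0)=t$. Thus $h=v\chi(1)$ and
$\theta_i=\chi(\vartheta_i)/\chi(1)$. The nodes lie on the solution of
$G_{d+1}=0$ with initial jet $\zeta$, so the $z_j$ are smooth and reduce to
the components of $\zeta$ at $v=0$. The inverse function theorem gives the
first two statements.

By (\ref{basic}) and (\ref{tau}), $XG_0=paG_0$. Suppose $XG_j=caG_j$, where
$c=p-j$. Then $[X,D]=-aD$ and (\ref{rho}) give
\[
 XG_{j+1}=D(caG_j)-aDG_j-c(a\rho+Da)G_j+c^2a\rho G_j=(c-1)aG_{j+1}.
\]
So $XG_j=(p-j)aG_j$ for all $j$. In particular $X$ is a symmetry of
$G_{d+1}=0$, and $[X,D']=-aD'$. For $\hat X=X+av\partial_v$ we obtain
\[
 [\hat X,W]=-v^2(D'a+X\rho+a\rho)\partial_v=0 ,
\]
because $D'a=Da$. Since $\hat X$ commutes with $W$ and projects to $X$, the
map (\ref{nodes}) takes $\hat X$, with $\vartheta$ held fixed, to the action
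of $X$ on stencils. This is (\ref{linear}).
\end{pf}

At $v=0$ we have $L=\tau G_0$ and $M=\vartheta''-\mu(\vartheta')$. The
scheme can therefore be solved for $G_0$ and $\vartheta''$:
\begin{equation}\label{solved}
 G_0=\Gamma\sim\sum_{l\ge1}v^l\Gamma_l,\qquad
 \vartheta''-\mu(\vartheta')=\Delta\sim\sum_{l\ge1}v^l\Delta_l .
\end{equation}
The Taylor coefficients $\Gamma_l$ and $\Delta_l$ are functions of
$(q,G_1,\dots,G_d,\vartheta')$. For $n\ge2$ they are found from $f$, $L$ and
$M$ by differentiation and algebraic operations alone.

\begin{theorem}[Stability criterion]\label{t:criterion}
Let $r\ge r_0$. A field $X$ is stable to order $r$ if and only if $X\in\ft$
and
\begin{equation}\label{criterion}
 X\Gamma_l+(l-p)(D\xi)\Gamma_l=0,\qquad X\Delta_l+l(D\xi)\Delta_l=0,
 \qquad l=1,\dots,r .
\end{equation}
\end{theorem}
\begin{pf}
We know that $\g_r\subset\ft$. For $X\in\ft$, formula (\ref{linear}) shows
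that on $\Sigma$
\[
 X(G_0-\Gamma)\sim\sum_l v^l\bigl((p-l)a\Gamma_l-X\Gamma_l\bigr),\qquad
 X(\vartheta''-\mu-\Delta)\sim-\sum_l v^l\bigl(la\Delta_l+X\Delta_l\bigr).
\]
The expressions in brackets do not depend on $v$, and $v/h$ is smooth and
nonzero. So both sums are $O(h^{r+1})$ exactly when (\ref{criterion}) holds.
\end{pf}

\begin{theorem}[Realization]\label{t:realization}
Let $\Sigma$ be a scheme of order $p$ for a scalar equation, and let
$r\ge r_0$. Then the scheme
\begin{equation}\label{truncated}
 \Sigma_r:\qquad G_0=\sum_{l=1}^rv^l\Gamma_l,\qquad
 \vartheta''=\mu(\vartheta')+\sum_{l=1}^rv^l\Delta_l
\end{equation}
has the same stencil as $\Sigma$, agrees with it to order $r$, and satisfies
\[
 \g_{\rm ex}(\Sigma_r)=\g_r(\Sigma).
\]
\end{theorem}
\begin{pf}
The equations (\ref{solved}) and (\ref{truncated}) differ by $O(h^{r+1})$.
So $\Sigma_r$ is a scheme with the same $I_r$, and
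$\g_{\rm ex}(\Sigma_r)\subset\g_r(\Sigma_r)=\g_r(\Sigma)$. Conversely, let
$X\in\g_r(\Sigma)$. By (\ref{linear}) and (\ref{criterion}), $X$ multiplies
$G_0$ and each $v^l\Gamma_l$ by $pa$. It annihilates $\vartheta$ and each
$v^l\Delta_l$. Hence $X$ is tangent to $\Sigma_r$.
\end{pf}

The construction of $\Sigma_r$ requires no knowledge of the symmetries. It
does involve the flow of $W$, so $\Sigma_r$ need not have a closed form.
The $\vartheta_i$ are exact invariants of $\ft$. Thus, if $\Sigma$ has no
grid equations, any equations $\vartheta''=\mu(\vartheta')$ may be added to
$\Sigma_r$ without loss of symmetry.

\subsection{Algebras admitted by a scheme of finite order}

A Lie algebra $\g$ of symmetries of (\ref{ode}) is called {\em free at
$q^*$} if no nonzero element of $\g$, prolonged to $U$, vanishes at $q^*$.
Put
\[
 \fa_{n,p}=\bigl\langle\,\partial_x,\ \partial_y,\ x\partial_y,\ \dots,\
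 x^{n-1}\partial_y,\ x\partial_x+(n+p)y\partial_y\,\bigr\rangle .
\]

We use the theorem of Sternberg and Chen \cite{STERN,CHEN}: two smooth
vector fields with hyperbolic zeros are locally smoothly equivalent if
their Taylor series are formally equivalent.

\begin{theorem}[Classification]\label{t:class}
Let $\g$ be a Lie algebra of point symmetries of a scalar equation of order
$n\ge1$. Fix $q^*\in U$ and $p\ge1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\g\subset\g_{r_0}$ for some scheme of order $p$ at a base point
over $q^*$.
\item[(b)] For every $k\ge n$ and every $\theta^*$ there is a $(k+1)$-point
scheme of order $p$ at $s^*$, without grid equations, such that
$\g\subset\g_{\rm ex}$.
\item[(c)] Either $\g$ is free at $q^*$, or a local point transformation
takes the equation to $y^{(n)}=0$ and $\g$ into $\fa_{n,p}$.
\end{itemize}
\end{theorem}
\begin{pf}
Clearly (b) implies (a).

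1) Assume (a), and let a nonzero $X\in\g$ vanish at $q^*$. By
Lemma~\ref{l:rho} we may scale $X$ so that $a(q^*)=1$. Then (\ref{tau})
gives $b(q^*)=n+p$.

If $n=1$, the fields $\xi(x)\partial_x$ and $\varphi(y)\partial_y$ have
simple zeros and can be linearized separately. This keeps the form given by
Lemma~\ref{l:first} and makes $X=x\partial_x+(p+1)y\partial_y$.

Let $n\ge2$. The field $X$ has a zero in the plane, where its Jacobian has
trace $a+b$. The vector $(1,y')$ determined by $q^*$ is an eigenvector with
eigenvalue $a$, because the $y'$-component of $X$ vanishes at $q^*$. So the
eigenvalues are $1$ and $n+p$. The only resonant monomial is
$x^{n+p}\partial_y$. By the Poincar\'e--Dulac and Sternberg--Chen theorems,
there are smooth coordinates in which
\[
 X=x\partial_x+\bigl((n+p)y+cx^{n+p}\bigr)\partial_y .
\]
The direction of $q^*$ is now the $x$-axis, so the equation keeps the form
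(\ref{ode}). Prolongation gives
\[
 Xy^{(j)}=(n+p-j)y^{(j)}+c\,\frac{(n+p)!}{(n+p-j)!}\,x^{n+p-j}.
\]
Thus $q^*$ is the origin of $U$, and invariance of the equation means that
\[
 Xf=pf+c\,\frac{(n+p)!}{p!}\,x^p .
\]
Restrict this identity to the $x$-axis of $U$ and compare the coefficients
of $x^p$. The terms of $Xf$ containing $c$ are $O(x^{p+1})$ there, so $c=0$.
Hence $f$ is homogeneous of weight $p$ when $x$ has weight $1$ and $y^{(j)}$
has weight $n+p-j$. For $j<n$ the latter weights exceed $p$. Therefore
\[
 f(q)=\lim_{t\to0+}t^{-p}f\bigl(tx,t^{n+p}y,\dots,t^{p+1}y^{(n-1)}\bigr)
 =\lim_{t\to0+}t^{-p}f(tx,0,\dots,0)=c_1x^p
\]
for a constant $c_1$. Subtracting a multiple of $x^{n+p}$ from $y$ makes
$f=0$ and leaves $X$ unchanged.

In both cases the equation is now $y^{(n)}=0$ and
$X=x\partial_x+(n+p)y\partial_y$. By Lemma~\ref{l:tensor}, the error
coefficient of the transformed scheme satisfies $X\tau=0$. All trajectories
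of $-X$ in $U$ tend to the origin, so $\tau$ is constant. Then (\ref{tau})
reads $b=(n+p)a$, whence $\fa_{n,p}\subset\ft$. Since
$\dim\ft\le n+2=\dim\fa_{n,p}$, we obtain $\g\subset\ft=\fa_{n,p}$. This
proves (c).

2) Assume (c). In the second case take the scheme $z_n=h^p$ and transform it
back.

In the free case we use the invariantization of \cite{MULTI}. On $E$ the
variable $z_n$ is a function $e$ of $(x,h,\theta,z_0,\dots,z_{n-1})$. Put
$L=z_n-e-h^p$. Near $s^*$ the orbits of $\g$ in $S$ form a foliation. It has
a cross--section $C$ through $s^*$ defined by equations in
$(x,z_0,\dots,z_{n-1})$ alone. For a function $\Phi$, let $\iota\Phi$ be the
function which is constant on orbits and equals $\Phi$ on $C$. The sets
$\{h=0\}$, $\{h=F=0\}$ and $E$ are unions of orbits, and $\partial_h$ and
$\partial_{z_n}$ are tangent to $C$. Hence $\iota h$ is a nonzero multiple
of $h$, and at $h=0$ the function $\iota L$ is a nonzero multiple of $F$. On
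$E$ we have $\iota L=-(\iota h)^p$. So $\iota L=0$ is an invariant scheme of
order $p$.
\end{pf}

\begin{corollary}\label{c:main}
For scalar equations the following statements hold.
\begin{itemize}
\item[(i)] A scheme of order $p$ has $\dim\g_{r_0}\le n+2$. If the equation
is not locally equivalent to $y^{(n)}=0$, then $\dim\g_{r_0}\le n+1$.
\item[(ii)] If $\g$ is free at $q^*$, it is admitted by schemes of every
finite order. Otherwise it is admitted by schemes of at most one finite
order at $q^*$.
\item[(iii)] Suppose that near every point $\g$ has dimension at least
$n+3$, or has dimension $n+2$ while the equation is not equivalent to
$y^{(n)}=0$ there. Then every scheme admitting $\g$ is formally exact,
whatever its stencil and grid equations.
\end{itemize}
\end{corollary}
\begin{pf}
A free algebra has dimension at most $\dim U=n+1$, so Theorem~\ref{t:class}
gives (i). Let a nonzero $X\in\g$ vanish at $q^*$. If $\g$ is admitted by a
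scheme of order $p$, then $a(q^*)\ne0$ and $p=b(q^*)/a(q^*)-n$. This gives
(ii). Statement (iii) follows from (i), applied at a point where the scheme
would have a finite order.
\end{pf}

The bound $n+2$ is attained by $z_n=h^p$. By Theorem~\ref{t:class}, the
bound $n+1$ is attained whenever a nontrivial equation has a free algebra of
that dimension. For $n=2$ one may take $y''=y^{-3}$ with its algebra
$\mathfrak{sl}(2)$. For $n\ge3$ one may take $y^{(n)}=y$ with $\partial_x$
and the fields $\psi(x)\partial_y$, where $\psi^{(n)}=\psi$.

\subsection{Examples}

\example Consider the Euler scheme $u_1=(1+h)u_0$ for $y'=y$, $y>0$. Here
$n=p=1$. Put $\ell=\ln(u_1/u_0)$ and
\[
 \tilde x=(x+2\ln y)/3,\qquad \tilde y=2(x-\ln y).
\]
The equation becomes $\tilde y'=0$. Expanding $\ell=\ln(1+h)$, we find that
the scheme becomes
\[
 \tilde z_1=\tilde h-\tilde h^3/18+O(\tilde h^4),
\]
with constant coefficients. The term $\tilde h^2$ is absent, so these are
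the coordinates constructed in Appendix~\ref{a:2}. We have $\tau=-1$,
$\rho=0$, $v=\tilde h$ and $\ft=\fa_{1,1}$, and also $\Gamma_1=-1$,
$\Gamma_2=0$, $\Gamma_3=1/18$.

The first--order criterion of \cite{LAT} leaves an infinite--dimensional
algebra $\g_1$. Theorem~\ref{t:criterion} gives $\dim\g_2=3$, and
$\g_r=\langle\partial_x,y\partial_y\rangle$ for $r\ge3$. The third generator
of $\g_2$ is
\[
 X=(5x-2\ln y)\partial_x+y(4\ln y-x)\partial_y .
\]
It is not a symmetry of the Euler scheme. The scheme $\Sigma_2$ of
Theorem~\ref{t:realization} is
\[
 18(h-\ell)=(h+2\ell)^2 .
\]
It admits $X$ exactly, since $X(h-\ell)=6(h-\ell)$ and
$X(h+2\ell)=3(h+2\ell)$.

\example The threshold $2p$ for $n=1$ is sharp. Take $y'=0$, the scheme
$z_1=h^p$, and $X=\psi(y)\partial_x$ with arbitrary $\psi$. On the scheme,
$Xh=O(h^{p+1})$ and $Xz_1=-z_1Xh/h=O(h^{2p})$. So $\g_{2p-1}$ is
infinite--dimensional. A scheme which agrees with this one to an order
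$r\ge p$ has order $p$, and hence at most three exact symmetries. The
conclusion of Theorem~\ref{t:realization} therefore fails for $p\le r<2p$.

\example The condition $r\ge p$ cannot be dropped for $n\ge2$. Take $y''=0$
and the four--point scheme $z_2+hz_3=h^2$, which has order $2$. Its first
differential approximation has the form $y''+hc(\theta)y'''=0$. For
$X\in\g_0=\mathfrak{sl}(3)$ we have $Xy''=(b-2a)y''$ and
$Xy'''\equiv(b-3a)y'''$ modulo $y''$. Hence $\g_1=\mathfrak{sl}(3)$.

The projective group has an open orbit at any four points in general
position. So every stencil of an exactly invariant scheme has three
collinear nodes, which means that $z_2+c\,hz_3=0$ with $c$ one of the
numbers $0$, $(1-\theta_2)/3$, $(1-\theta_1)/3$, $1/3$. For fixed $z_3\ne0$
and small $h$ this is incompatible with $z_2=-hz_3+O(h^2)$. Thus no scheme
agreeing with the given one to order $1$ admits $\g_1$.

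\example The Schwarzian equation $2y'y'''=3(y'')^2$ admits the
six--dimensional algebra $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$. Equating
the cross--ratios of the $x_i$ and of the $u_i$ gives an exact invariant
scheme (cf.\ \cite{CRW}). By Corollary~\ref{c:main}, no invariant scheme of
finite order exists, on any stencil.

The same holds for the equation of parabolas $3y''y^{(4)}=5(y''')^2$ and the
affine group. This group is transitive on 3-jets with $y''\ne0$. The jet of
$y=x^2$ at the origin is fixed by $x\partial_x+2y\partial_y$, for which
$b/a=2\ne4+p$.

\appendix

\section{Calculations from the proof of Lemma \ref{l:identities}}
\label{a:1}

On $U$ put $\omega_0=dy-y'dx$ and $\omega_{j+1}={\cal L}_{\bD}\omega_j$,
where ${\cal L}$ is the Lie derivative. The forms
$\omega_0,\dots,\omega_{n-1}$ are independent, all $\omega_j$ annihilate
$\bD$, and
\begin{equation}\label{omega}
 \omega_n=\sum_{j<n}\frac{\partial f}{\partial y^{(j)}}\,\omega_j .
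\end{equation}
We have ${\cal L}_X\omega_0=b\omega_0$. From $[X,\bD]=-a\bD$ we get
${\cal L}_X\omega_{j+1}={\cal L}_{\bD}{\cal L}_X\omega_j-a\omega_{j+1}$. By
induction,
\[
 {\cal L}_X\omega_j=(b-ja)\omega_j
 +\Bigl(j\bD b-\tbinom j2\bD a\Bigr)\omega_{j-1}+\dots,
\]
where the dots stand for multiples of $\omega_0,\dots,\omega_{j-2}$. Apply
${\cal L}_X$ to (\ref{omega}) and compare the coefficients of
$\omega_{n-1}$:
\[
 n(b-na)P+n\bD b-\tbinom n2\bD a=nXP+nP\bigl(b-(n-1)a\bigr).
\]
This is (\ref{P}). Next, (\ref{tau}) and (\ref{P}) give
\begin{align*}
 X\bD\tau&=\bigl(b-(n+p+1)a\bigr)\bD\tau+\bigl(\bD b-(n+p)\bD a\bigr)\tau,\\
 X(P\tau)&=\bigl(b-(n+p+1)a\bigr)P\tau
 +\bigl(\bD b-\tfrac{n-1}2\bD a\bigr)\tau .
\end{align*}
Subtraction gives (\ref{tau1}).

Finally let $n=2$ and $\partial_w=w\cdot\partial/\partial y'$. Then
$[\partial_w,X]=\partial_{(b-a)w}$, $\partial_wa=\xi_yw$ and
$\partial_wb=-w\xi_y$. Applying $\partial_w$ to (\ref{tau}) gives
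(\ref{vertical}).

\section{Calculations from the proof of Lemma \ref{l:first}}
\label{a:2}

Take a first integral as the new $y$. Then $f=0$, and the symmetries are
$X=\xi(x,y)\partial_x+\varphi(y)\partial_y$. Replace $x$ by
$\int|\tau|^{1/(p+1)}dx$ and, if necessary, $y$ by $-y$. By
Lemma~\ref{l:tensor} this makes $\tau=-1$. For $X\in\g_p$, equation
(\ref{tau}) now gives
\begin{equation}\label{affine}
 \varphi'=(p+1)\xi_x,\qquad\hbox{so that}\qquad \xi_{xx}=0 .
\end{equation}
Solve the scheme for $z_1$ and $\theta''$, and write the first equation as
\[
 z_1=\Lambda(x,y,h,\theta',z_2,\dots,z_k),\qquad y=z_0,\qquad\Lambda=O(h).
\]
Let $\Lambda^0$ be $\Lambda$ at $z_2=\dots=z_k=0$. Since $E$ is given by
$z_1=\dots=z_k=0$, we have $\Lambda^0=O(h^p)$ for all $\theta'$. At the base
value of $\theta'$,
\[
 \Lambda^0\sim h^p+\sum_{l>p}\gamma_l(x,y)h^l .
\]

Let $X\in\g_{2p}$. Consider the points of $\Sigma$ with $z_2=\dots=z_k=0$
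and with $\theta'$ at its base value. Their nodes lie on a straight line of
slope $z_1=O(h^p)$. Let $\hat\xi(t)$ and $\hat\varphi(t)$ be the values of
$\xi$ and $\varphi$ at $(t,\,y+z_1(t-x))$. By (\ref{affine}), for $t$ within
the stencil and $j\ge2$,
\begin{align*}
 \hat\xi'&=\xi_x+z_1\xi_y+O(hz_1), & \hat\xi^{(j)}&=O(z_1),\\
 \hat\varphi'&=z_1\varphi'+O(hz_1^2), & \hat\varphi^{(j)}&=O(z_1^2),
\end{align*}
where $\xi_x$, $\xi_y$ and $\varphi'$ are taken at $(x,y)$. Moving the nodes
along the line does not change $z_j$ for $j\ge1$. Hence
$Xz_j=j!\,[x_0,\dots,x_j](\hat\varphi-z_1\hat\xi)$ for these $j$. Together
with (\ref{steps}), this gives
\begin{align*}
 Xz_1&=(\varphi'-\xi_x)z_1-\xi_yz_1^2+O(h^{2p+1}), &
 Xz_j&=O(h^{2p})\quad(j\ge2),\\
 Xh&=h(\xi_x+z_1\xi_y)+O(h^{p+2}), & X\theta&=O(h^{p+1}).
\end{align*}
At these points $\partial\Lambda/\partial z_j=O(h)$ and
$\partial\Lambda/\partial\theta'=O(h^p)$. So the corresponding terms of
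$X\Lambda$ are $O(h^{2p+1})$, and
\[
 X(z_1-\Lambda)=(\varphi'-\xi_x)\Lambda^0-\xi\Lambda^0_x-\varphi\Lambda^0_y
 -\xi_xh\Lambda^0_h-(p+1)\xi_yh^{2p}+O(h^{2p+1}).
\]
The coefficient of $h^{2p}$ must vanish:
\[
 X\gamma_{2p}=\bigl(\varphi'-(2p+1)\xi_x\bigr)\gamma_{2p}-(p+1)\xi_y .
\]
Put $\sigma=-\gamma_{2p}/(p+1)$ and $Y=\partial_y+\sigma\partial_x$. By
(\ref{affine}), the last equation reads
$X\sigma=(\xi_x-\varphi')\sigma+\xi_y$, that is, $[X,Y]=-\varphi'Y$. The
field $Y$ depends only on the scheme, and it is transversal to the solutions
$y={\rm const}$. Take a first integral of $Y$ as the new $x$. Then every
$X\in\g_{2p}$ preserves both families of coordinate lines, which proves the
Lemma.

\begin{thebibliography}{99}
\bibitem{BGI} V.~A. Baikov, R.~K. Gazizov and N.~H. Ibragimov, Approximate
symmetries, {\em Math. USSR-Sb.} 64 (1989), 427--441.
\bibitem{BV} A. Bihlo and F. Valiquette, Symmetry-preserving numerical
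schemes, arXiv:1608.02557.
\bibitem{BLP} V.~M. Boyko, O.~V. Lokaziuk and R.~O. Popovych, Admissible
transformations and Lie symmetries of linear systems of second-order
ordinary differential equations, arXiv:2105.05139.
\bibitem{CRW} R. Campoamor-Stursberg, M.~A. Rodr\'{\i}guez and
P. Winternitz, Symmetry preserving discretization of ordinary differential
equations. Large symmetry groups and higher order equations,
arXiv:1507.06428.
\bibitem{CHEN} K.-T. Chen, Equivalence and decomposition of vector fields
about an elementary critical point, {\em Amer. J. Math.} 85 (1963),
693--722.
\bibitem{DOR} V. Dorodnitsyn, {\em Applications of Lie Groups to Difference
Equations}, CRC Press, 2010.
\bibitem{DKW} V. Dorodnitsyn, R. Kozlov and P. Winternitz, Lie group
classification of second-order ordinary difference equations,
{\em J. Math. Phys.} 41 (2000), 480--504.
\bibitem{GM} Z. Ge and J.~E. Marsden, Lie--Poisson Hamilton--Jacobi theory
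and Lie--Poisson integrators, {\em Phys. Lett. A} 133 (1988), 134--139.
\bibitem{HDSL} E. Hoarau, C. David, P. Sagaut and T.-H. L\^e, Lie group
stability of finite difference schemes, arXiv:math/0608757.
\bibitem{KESSY} J.~A. Kessy and D. The, Symmetry gaps for higher order
ordinary differential equations, arXiv:2110.03954.
\bibitem{KT} B. Kruglikov and D. The, The gap phenomenon in parabolic
geometries, {\em J. Reine Angew. Math.} 723 (2017), 153--215.
\bibitem{LAT} A.~M. Latypov, Approximate Lie group analysis of
finite--difference equations, arXiv:solv-int/9511004.
\bibitem{LW} D. Levi and P. Winternitz, Lie groups and numerical solutions
of differential equations: invariant discretization versus differential
approximation, {\em Acta Polytech.} 53 (2013), 438--443.
\bibitem{OLVER} P.~J. Olver, {\em Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer, 1993.
\bibitem{MULTI} P.~J. Olver, Geometric foundations of numerical algorithms
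and symmetry, {\em Appl. Algebra Engrg. Comm. Comput.} 11 (2001), 417--436.
\bibitem{RW} M.~A. Rodr\'{\i}guez and P. Winternitz, Lie symmetries and
exact solutions of first order difference schemes, arXiv:nlin/0402047.
\bibitem{SHOKIN} Yu.~I. Shokin, {\em The Method of Differential
Approximation}, Springer, 1983.
\bibitem{STERN} S. Sternberg, Local contractions and a theorem of
Poincar\'e, {\em Amer. J. Math.} 79 (1957), 809--824.
\bibitem{WIL} E.~J. Wilczynski, {\em Projective Differential Geometry of
Curves and Ruled Surfaces}, Teubner, 1906.
\end{thebibliography}

\end{document}
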